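# Consensus-based optimization with a bounded number of particles: linear convergence, multiple minimizers, and a sharp noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the original time-discrete consensus-based optimization (CBO) algorithm without passing to a mean-field limit. In an explicit window of noise strengths, a number of particles bounded independently of the dimension $d$ and the accuracy $\varepsilon$ minimizes every $L$-smooth, $\mu$-Polyak–Łojasiewicz function in $O(d(L/\mu)\log(1/\varepsilon))$ evaluations. The lower edge of the window is sharp: below it, exponentially many particles are needed even for a quadratic. For nonconvex objectives with many global minimizers, a fixed swarm converges exponentially fast to one exact minimizer once a single particle starts in a fixed sublevel set. These convergence results use best-particle weights. For bounded sublevel sets, the complexity bounds extend to Gibbs weights with polynomially large inverse temperature.

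## 1. Introduction

The CBO algorithm [1] minimizes $f:\mathbb R^d\to\mathbb R$ by iterating

$$
X^i_{k+1}=X^i_k-\lambda h\,(X^i_k-m_k)+\sigma\sqrt h\,|X^i_k-m_k|\,\xi^i_k,
\qquad
m_k=\frac{\sum_j X_k^j e^{-\alpha f(X^j_k)}}{\sum_j e^{-\alpha f(X^j_k)}}. \tag{1}
$$

Here $1\le i\le N$ and the $\xi^i_k$ are independent standard Gaussian vectors. For $\alpha=\infty$ we set $m_k=X_k^{\ell_k}$, where the *leader* $\ell_k$ is a particle of least objective value. Ties go to the incumbent if possible, and otherwise to the smallest index. The leader does not move, so $f(m_k)$ is then nonincreasing.

### Previous results

**One minimizer.** Following [2], Fornasier, Klock and Riedl [3] proved global convergence of (1) through its mean-field limit. Bonandin, Riedl and Veneruso [4] obtained mean-square convergence. These bounds need $N\to\infty$ and $h\to0$ as $\varepsilon\to0$. Their constants are exponential in $\alpha$, which must grow with $d$ and $1/\varepsilon$. For separable objectives and anisotropic noise, $d$ can be replaced by the largest block dimension [5].

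**Fixed swarms.** Consensus for fixed $N$ is known [6, 7], but the consensus point need not be a minimizer. Byeon, Ha and Won [8] analyze a best-particle variant, whose accuracy guarantee rests on an initial particle landing near the minimizer. Premature collapse of small swarms is regarded as a main defect of (1). It has motivated modified algorithms with nonvanishing noise [9, 10, 11].

**Several minimizers.** Here the mean-field dynamics can fail. For $f(x)=(|x|-1)^2$ on $\mathbb R$ with standard Gaussian initial law, its consensus point stays at $0$ forever [13]. Bungert, Roith and Wacker [12] and Fornasier and Sun [13] therefore localize the interaction. The latter prove finite-time concentration of their mean-field model near a finite union of smooth convex sets of minimizers. They leave convergence of the particle algorithm open. It is observed in [11, Remark 3.23] that particle simulations do select an actual minimizer.

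To our knowledge, no earlier result gives convergence of (1) to an exact minimizer with fixed $N$, or a complexity bound polynomial in $d$, even for a quadratic.

### Results

Put
$$a=1-\lambda h,\qquad \tau=\sigma^2hd,\qquad s=\sqrt{\tau/d}.$$
Throughout, $0\le a<1$, $\tau>0$ and $a^2+\tau<1$. The last inequality is the discrete form of the usual condition $\sigma^2d<2\lambda$. The window of interest is

$$
a^2+\tau<1<a^2+2\tau,
\quad\text{that is,}\quad
\lambda\left(1-\tfrac{\lambda h}2\right)<\sigma^2d<2\lambda\left(1-\tfrac{\lambda h}2\right). \tag{2}
$$

Let $K=K(a,\tau)$ be the large integer fixed in Section 4. Call $(N,d)$ **admissible** if either

- **(A)** $a^2+2\tau>1$ and $K\le N\le e^{d/K}$, or
- **(B)** $N\ge e^{Kd}$.

Under (2), in every dimension one of the two values $N=K$ and $N=K^{K^2}$ is admissible. Unless stated otherwise, $C,c>0$ depend only on $(a,\tau,N)$ and may change from line to line. They do not depend on $d$ or $f$.

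We say that $f$ is $L$-smooth if $\nabla f$ is $L$-Lipschitz. Write $f_*=\inf f$. For the run with $\alpha=\infty$, put
$$
\Delta_k=f(m_k)-f_*,\quad r^i_k=|X^i_k-m_k|,\quad R_k=\Big(\sum_i (r^i_k)^2\Big)^{1/2},\quad \underline r_k=\min_{i\ne\ell_k}r^i_k .
$$
A *gauge* is a nondecreasing function $\gamma:(0,\infty)\to(0,\infty)$ with $\gamma(t/2)\ge\gamma(t)/2$.

**Theorem 1 (complexity).** *Let $(N,d)$ be admissible and $\alpha=\infty$. Let $f$ be $L$-smooth and bounded below, and start from any $N$ distinct points. For a gauge $\gamma$ and $0<\varepsilon<\Delta_0$, let*
$$S=\min\{k:\ \Delta_k\le\varepsilon\ \text{ or }\ |\nabla f(m_k)|<\gamma(\Delta_k)\}.$$
*Put $b_0=\gamma(\Delta_0)/(L\sqrt d)$ and $B=d+R_0/b_0+b_0/\underline r_0$. Then for all $k$,*
$$
\mathbb P(S>k)\le CB\Big(\frac{\gamma(\Delta_0)}{\gamma(\varepsilon)}\Big)^{1/2}\exp\Big(CLd\int_\varepsilon^{\Delta_0}\frac{dt}{\gamma(t)^2}-ck\Big). \tag{3}
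$$

The gauges $\eta$, $t/D$ and $\sqrt{2\mu t}$ give the following bounds. Each holds with probability at least $1-\delta$, after adding $C\log(B/\delta)$.

| $L$-smooth objective | Target | Evaluations of $f$ |
|---|---|---|
| arbitrary | $\lvert\nabla f(m_k)\rvert\le\eta$ | $CdL\Delta_0/\eta^2$ |
| convex, initial sublevel set of diameter $D$ | $\Delta_k\le\varepsilon$ | $CdLD^2/\varepsilon$ |
| Polyak–Łojasiewicz: $\lvert\nabla f\rvert^2\ge2\mu(f-f_*)$ | $\Delta_k\le\varepsilon$ | $Cd(L/\mu)\log(\Delta_0/\varepsilon)$ |

These are the orders achieved by random gradient-free methods with tuned step sizes [14]. CBO achieves them without knowing $L$ or $\mu$, and without any particle starting near a minimizer.

For global optimization we need regularity only below some level.

**Hypothesis (H).** The function $f$ is continuous, and for some $F>f_*$:

- the set $\{f<F\}$ is bounded;
- $\min(f,F)=\min(\tilde f,F)$ for some $L$-smooth $\tilde f$;
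- $|\nabla f|\ge\gamma(f-f_*)$ on $\{f_*<f<F\}$ for some gauge $\gamma$.

Let $\mathcal M=\arg\min f$. By the Łojasiewicz gradient inequality, (H) holds for every continuous coercive $f$ that is real-analytic near $\mathcal M$. One obtains $\tilde f$ by composing $f$ with a smooth cutoff. Hypothesis (H) holds with $\gamma(t)=\sqrt{2\mu t}$ for coercive $f$ with nondegenerate $C^2$ minima or Morse–Bott manifolds of minima. The same is true for the squared distance to a finite disjoint union of compact convex sets. Above level $F$, arbitrary local minima and nonsmoothness are allowed.

**Theorem 2 (multiple minimizers).** *Assume (H), let $(N,d)$ be admissible, and let $\alpha=\infty$. Draw the initial points independently from an absolutely continuous law $\pi$. The event $\{f(m_0)<F\}$ has probability $1-(1-\pi\{f<F\})^N$, and on this event the following hold.*

1. *Almost surely $f(m_k)\to f_*$ and $\operatorname{dist}(m_k,\mathcal M)\to0$. Given the initial points, the right side of (3) bounds $\mathbb P(\Delta_k>\varepsilon)$.*
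2. *If $\gamma(t)=\sqrt{2\mu t}$, then almost surely all particles converge exponentially fast to a common point $X_\infty\in\mathcal M$.*
3. *If moreover $\mathcal M$ is Lebesgue-null, the support of the law of $X_\infty$ contains $\mathcal M\cap\operatorname{supp}\pi$.*

Thus $N$ does not depend on the accuracy. In case 3, if $\mathcal M$ is a finite subset of $\operatorname{supp}\pi$, independent restarts almost surely find every minimizer. The theorem covers the example above in which the mean-field dynamics fails.

**Theorem 3 (finite $\alpha$).** *Assume (H) and let $(N,d)$ be admissible. Fix distinct initial points with $\Delta_0>\varepsilon$ and*
$$\Gamma_0:=\min_{i\ne\ell_0}\min(f(X_0^i),F)-f(X_0^{\ell_0})>0.$$
*Choose $n$ so that the right side of (3) is at most $\delta$ at $k=n$. Let $P\ge2$ be an upper bound for*
$$n,\quad d,\quad \delta^{-1},\quad \varepsilon^{-1},\quad L,\quad L^{-1},\quad \gamma(\varepsilon)^{-1},\quad F-f_*,\quad \operatorname{diam}\{f<F\},\quad R_0,\quad \Gamma_0^{-1}.$$
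*For every $\alpha\ge P^C$, with probability at least $1-2\delta$, some particle of (1) satisfies $f\le f_*+2\varepsilon$ by time $n$. This remains true if every function value used in (1) has an arbitrary error of size at most $P^{-C}$.*

**Theorem 4 (sharp threshold).** *Let $f(x)=|x-x_*|^2/2$ with $|x_*|=\sqrt d$, and start from independent standard Gaussian points. Here the constants depend only on $(a,\tau)$.*

1. *Suppose $a^2+2\tau>1$. There is $N\le C$ such that, for all $\varepsilon,\delta\in(0,\frac12)$ and $\alpha\ge(d/\varepsilon\delta)^C$, CBO finds a point with $f\le\varepsilon$ within $Cd\log(d/\varepsilon\delta)$ evaluations with probability at least $1-\delta$.*
2. *Suppose $a^2+2\tau<1$. For all $N\ge2$ and $\alpha\in[0,\infty]$, the probability that the convex hull of the particles ever comes within $\sqrt d/2$ of $x_*$ is at most $C\sqrt{(\log N)/d}$. So success with probability $1/2$ requires $N\ge e^{cd}$.*

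**Scope.** Unlike [3, 13], we need smoothness near the minimizers. Hitting $\{f<F\}$ can require exponentially many samples, which is unavoidable for general black-box objectives. We do not treat $e^{d/K}<N<e^{Kd}$; replacing such an $N$ by $N^{K^2}$ makes it admissible. We do not analyze anisotropic noise or the localized schemes of [12, 13].

### The mechanism

While the leader stays the same, mean squared distances to it are multiplied by $a^2+\tau<1$ at each step. On a slope, however, the lead keeps passing to particles at the edge of the swarm. We show that squared distances then grow at essentially the rate $a^2+2\tau$ or faster. So under (2) the swarm shrinks when it is too large to make progress and expands when it is too small.

Potentials combining objective value and step size are used for evolution strategies with an explicit step-size rule [15, 16]. The idea that a swarm gains spread on a slope appears for particle swarm optimization in [17]. The main new step here is Proposition 7.

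## 2. Basic estimates

Until Section 6, $\alpha=\infty$. Write $\mathbb E_k$ and $\mathbb P_k$ for conditioning on the past up to time $k$. The positions and the leader form a Markov chain, so estimates stated at time $0$ apply at any time.

For $i\ne j$, put $D^{ij}_k=|X^i_k-X^j_k|$ and $\varrho^{ij}_k=((r^i_k)^2+(r^j_k)^2)^{1/2}$. Then
$$
X^i_{k+1}-X^j_{k+1}=a(X^i_k-X^j_k)+s\varrho^{ij}_k\xi^{ij}_k,
\qquad \varrho^{ij}_k\ge\max\big(D_k^{ij}/\sqrt2,\ \underline r_k\big), \tag{4}
$$
where $\xi_k^{ij}$ is conditionally standard Gaussian. In particular, distinct points remain distinct almost surely. Also
$$\mathbb E_k|X^i_{k+1}-m_k|^2=(a^2+\tau)(r^i_k)^2. \tag{5}$$

Put $J_k=|m_{k+1}-m_k|$ and $H=\sqrt{2\log N}\ge1$. For $|\mathbf e|\le1$, define
$$\kappa_k(\mathbf e)=\sqrt d\,\max_{i\ne j}\frac{|\langle \mathbf e,X^i_k-X^j_k\rangle|}{D^{ij}_k}\le\sqrt d .$$
This measures how stretched the swarm is in direction $\mathbf e$.

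**Lemma 5.** *There are $C_0\ge1$, $c_0>0$ and $q\in(0,1)$, depending only on $(a,\tau)$, such that for all $N\ge2$ and $d\ge1$:*

1. $\mathbb P(|z+s\varrho\xi|\le t\varrho)\le(2t/\sqrt\tau)^d$ *for standard Gaussian $\xi$, all $z\in\mathbb R^d$ and all $t,\varrho>0$.*
2. *For $0<\eta<1$, the ratio of $(D^{ij}_{k+1})^2$ to $a^2(D_k^{ij})^2+\tau(\varrho^{ij}_k)^2$ lies in $[1-\eta,1+\eta]$ with conditional probability at least $1-4e^{-c_0\eta^2d}$.*
3. $\mathbb E[(\underline r_0/\underline r_k)^{d/2}]\le N^2C_0^{kd/2}$.
4. $\mathbb P_k(\underline r_{k+1}<J_k/u)\le C_0N^2u^{-1/2}$ *for $u\ge1$.*
5. $\mathbb E\,\kappa_k(\mathbf e)\le q^k\kappa_0(\mathbf e)+C_0H$ *for fixed $\mathbf e$.*
6. *There are random variables $\tilde R_k$ with $\mathbb E_k\tilde R_k\le qR_k$, $J_k\le\tilde R_k$ and $R_{k+1}\le\tilde R_k+\sqrt N J_k$. Hence $\mathbb EJ_k\le\mathbb ER_k\le(1+\sqrt N)^kR_0$.*

*Proof.* **1.** Multiply the maximum of the Gaussian density by the volume of the ball. The unit ball has volume at most $(2\pi e/d)^{d/2}$.

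**2.** Expand the square in (4). The ratio differs from $1$ by at most $|Z|/\sqrt d+\big||\xi_k^{ij}|^2/d-1\big|$, where $Z$ is standard normal. Apply the Gaussian and chi-square tail bounds.

**3.** Integrating part 1 gives
$$\mathbb E_k[(\varrho_k^{ij}/D^{ij}_{k+1})^{d/2}]\le2(2/\sqrt\tau)^{d/2}\le(8/\sqrt\tau)^{d/2}.$$
Iterate, using $\varrho^{ij}_0\ge\underline r_0$ at the first step and $\varrho^{ij}_k\ge D^{ij}_k/\sqrt2$ afterwards. Then sum over pairs.

**4.** On the event in question, let $j$ be the new leader. Either $|X^j_{k+1}-m_k|>\sqrt u\,r^j_k$, or $D^{ij}_{k+1}<\varrho^{ij}_k/\sqrt u$ for some $i\neq j$. Use (5), part 1 and a union bound.

**5.** Fix $\eta\le1/2$ and $q<1$ with $q^2\ge a^2+\tau$ and $q^2(1-\eta)(a^2+\tau/2)\ge a^2$. If the estimate of part 2 holds for all pairs, (4) gives
$$\kappa_{k+1}(\mathbf e)\le q\kappa_k(\mathbf e)+2\max_{i\ne j}|\langle\mathbf e,\xi^{ij}_k\rangle|.$$
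The maximum has mean at most $2H$. The exceptional event contributes at most $\sqrt d\min(1,4N^2e^{-c_0\eta^2d})$ to the expectation. This is $O(H)$ if $c_0\eta^2d\le4\log N$, and $O(1)$ otherwise. Now iterate.

**6.** Take $\tilde R_k^2=\sum_i|X^i_{k+1}-m_k|^2$ and use (5). ∎

The next lemma shows that very small improvements of $f$ are unlikely. It needs no convexity.

**Lemma 6.** *Let $f$ be $L$-smooth and $X=z+t\xi$, with $t>0$ and $\xi$ standard Gaussian. For every bounded interval $I$ and every $g>0$,*
$$\mathbb P\big(f(X)\in I,\ |\nabla f(X)|\ge g\big)\le|I|\Big(\frac1{tg}+\frac{4Ld}{g^2}\Big).$$

*Proof.* The field $v=\nabla f/(|\nabla f|^2+g^2)$ is bounded by $1/(2g)$ and is $L/g^2$-Lipschitz. Moreover $\langle\nabla f,v\rangle$ is nonnegative, and is at least $1/2$ where $|\nabla f|\ge g$.

For $l>|I|$, choose a smooth nondecreasing $\psi:\mathbb R\to[0,l]$ with bounded derivative and $\psi'\ge1$ on $I$. Gaussian integration by parts for the bounded Lipschitz field $\psi(f)v$ gives
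$$
\mathbb E\big[\psi'(f)\langle\nabla f,v\rangle\big]=\mathbb E\big[\psi(f)\big(t^{-1}\langle\xi,v\rangle-\operatorname{div}v\big)\big],
$$
where all functions are evaluated at $X$. We have $\mathbb E|\langle\xi,v(X)\rangle|\le|v(z)|+tLd/g^2$ and $|\operatorname{div}v|\le Ld/g^2$. So the right side is at most $l\,(1/(2tg)+2Ld/g^2)$. The left side is at least half the probability in question. Let $l\downarrow|I|$. ∎

## 3. A small swarm on a slope expands

**Proposition 7.** *There is $\beta=\beta(a,\tau)>1$ with the following property. Given $\Lambda\ge1$, $p\in(0,1)$ and $T_0\ge2$, let $K$ be sufficiently large and assume (A) or (B). Then there are an integer $T\ge\max(T_0,(\log N)/d)$ and a number $\chi\in(0,1]$ such that the following holds.*

*Let $f$ be $L$-smooth, $g=|\nabla f(m_0)|>0$ and $\mathbf e=-\nabla f(m_0)/g$. If*
$$\kappa_0(\mathbf e)\le\Lambda H\quad\text{and}\quad R_0\le\Lambda\chi\,\frac{g}{L\sqrt d},$$
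*then $\mathbb P(\underline r_T\ge\beta^T\underline r_0)\ge1-p$. In each of the cases (A) and (B), $T$ and $\chi$ depend only on $a,\tau,\Lambda,p,T_0,N$.*

*Proof.* In each case we will choose $T$ and a number $\zeta\in(0,1/4]$. All positions up to time $T$ lie within $\sum_{k\le T}(R_k+J_k)$ of $m_0$. By Lemma 5(6) and Markov's inequality, we can then choose $\chi$ so that, with probability at least $1-p/2$, any two of these positions $x,y$ satisfy
$$|f(x)-f(y)+g\langle\mathbf e,x-y\rangle|\le\zeta g\,|x-y|/\sqrt d. \tag{6}$$
It suffices to obtain the growth from (6) and further events whose total failure probability tends to $0$ as $K\to\infty$.

### Case (A)

Choose $\eta\in(0,1/10)$ with $\beta_1:=a^2+(2-10\eta)\tau>1$. Put $\zeta=\eta\tau/12$ and $q_0=a/\sqrt{a^2+\tau/2}<1$. Choose an integer $t_0\ge1$ with $2\Lambda q_0^{t_0}\le\zeta$. Then choose $T\ge\max(T_0,t_0)$ with
$$\tfrac16(\tau/2)^{t_0}\beta_1^{T-t_0}\ge\beta_1^{T/2}. \tag{7}$$
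These choices do not depend on $N$ or $d$. We use the convention $0^0=1$.

**Step 1: a comparison sequence.** The noise accumulated by particle $i$ is measured by
$$u^i_t=\tau\sum_{k<t}a^{2(t-1-k)}(r^i_k)^2 .$$
Define deterministic sequences by $\rho_0=\underline r_0$ and
$$
u_t=\tau\sum_{k<t}a^{2(t-1-k)}\rho_k^2,\qquad
\rho_t^2=\begin{cases}(1-\eta)u_t,&1\le t<t_0,\\(2-10\eta)u_t,&t\ge t_0.\end{cases}
$$
Since $u_{t+1}=a^2u_t+\tau\rho_t^2$, we have
$$u_T\ge(\tau/2)^{t_0}\beta_1^{T-t_0}\underline r_0^2. \tag{8}$$
For $1\le t\le T$, let $v^{(t)}\in\mathbb R^t$ be the unit vector with coordinates
$$v^{(t)}_k=\sqrt\tau\,a^{t-1-k}\rho_k/\sqrt{u_t},\qquad 0\le k<t.$$
It does not depend on $N$, $d$ or $\underline r_0$.

**Step 2: three likely events.** Put $z^i_k=\langle\mathbf e,\xi^i_k\rangle$. Each of the following has probability tending to $1$ as $K\to\infty$, uniformly under (A).

**(E1)** For all $t\le T$ and $i\ne j$,
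$$
1-\eta\le\frac{(D^{ij}_t)^2}{a^{2t}(D_0^{ij})^2+u^i_t+u^j_t}\le1+\eta
\qquad\text{and}\qquad a^tD^{ij}_0\le2q_0^tD^{ij}_t .
$$

To see this, iterate Lemma 5(2) with tolerance $\eta/(2T)$. For the second inequality, also use $(\varrho^{ij}_k)^2\ge(D_k^{ij})^2/2$. The failure probability is at most $4TN^2e^{-c_0\eta^2d/(4T^2)}$. It tends to $0$ because $N\le e^{d/K}$ and $d\ge K\log K$.

**(E2)** Every particle satisfies $\big(\sum_{k<T}(z^i_k)^2\big)^{1/2}\le(1+\eta)H$.

The failure probability for one particle is $N^{-(1+\eta)^2+o(1)}$, so a union bound applies.

**(E3)** For each $1\le t\le T$, at least $T+2$ particles satisfy $z^i_k\ge(1-\eta)Hv^{(t)}_k$ for all $k<t$.

For fixed $t$, these events are independent in $i$, and each has probability at least $N^{-(1-\eta)^2-o(1)}$. The number of such particles is therefore binomial with mean tending to infinity.

The rest of the argument is deterministic, on the intersection of (6) and (E1)–(E3). Call a particle a *follower* if it is not the leader at any time in $\{0,\dots,T\}$. At most $T+1$ particles are not followers.

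**Step 3: the leader has accumulated enough noise.** Let $t_0\le t\le T$, and suppose that every follower satisfies $r^i_k\ge\rho_k$ for all $k<t$. We claim that
$$u^{\ell_t}_t\ge(1-8\eta)u_t. \tag{9}$$

Write $\ell=\ell_t$ and $v=v^{(t)}$. Choose a follower $w$ among the particles given by (E3) for this $t$. Put $D=D_t^{w\ell}$ and
$$y=\big(\sqrt\tau\,a^{t-1-k}r^w_k\big)_{k<t},\qquad\text{so that }|y|^2=u^w_t.$$
By (E1), $a^tD_0^{w\ell}\le\zeta D/\Lambda$. Inserting this in the upper bound of (E1) gives
$$D\le2\Big(|y|+\sqrt{u^\ell_t}\Big). \tag{10}$$

Unrolling (1), we find
$$
\sqrt d\,\langle\mathbf e,X^w_t-X^\ell_t\rangle=a^t\sqrt d\,\langle\mathbf e,X^w_0-X^\ell_0\rangle+\sqrt\tau\sum_{k<t}a^{t-1-k}\big(r^w_kz^w_k-r^\ell_kz^\ell_k\big).
$$
Since $f(X^\ell_t)\le f(X^w_t)$, (6) bounds the left side above by $\zeta D\le\zeta HD$. The first term on the right is at least $-\Lambda Ha^tD_0^{w\ell}\ge-\zeta HD$. In the sum, apply (E3) to $w$, and apply Cauchy–Schwarz with (E2) to $\ell$. Dividing by $H$ and using (10) gives
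$$
(1-\eta)\langle y,v\rangle\le(1+\eta)\sqrt{u^\ell_t}+2\zeta D\le(1+2\eta)\sqrt{u_t^\ell}+4\zeta|y|. \tag{11}
$$

We now absorb the last term. Since $w$ is a follower, (E1) gives $(r^w_{t-1})^2\ge u^w_{t-1}/2$. Hence
$$|y|^2=a^2u^w_{t-1}+\tau(r^w_{t-1})^2\le3(r^w_{t-1})^2,$$
which says $y_{t-1}\ge\sqrt{\tau/3}\,|y|$. In the same way, $\rho_{t-1}^2\ge u_{t-1}/2$ gives $v_{t-1}\ge\sqrt{\tau/3}$. All coordinates of $y$ and $v$ are nonnegative, so
$$4\zeta|y|=\eta\tau|y|/3\le\eta\langle y,v\rangle.$$

Finally, $r^w_k\ge\rho_k$ for $k<t$ gives $\langle y,v\rangle\ge\sqrt{u_t}$. So (11) yields $(1-2\eta)\sqrt{u_t}\le(1+2\eta)\sqrt{u^\ell_t}$, which implies (9).

**Step 4: induction.** We show that every follower satisfies $r^i_t\ge\rho_t$ for $t\le T$. This is true at $t=0$. If it holds before time $t$, then $u^i_t\ge u_t$, and (E1) gives
$$(r^i_t)^2\ge(1-\eta)\big(u_t+u^{\ell_t}_t\big).$$
For $t<t_0$ this is at least $\rho_t^2$. For $t\ge t_0$, (9) makes it at least $(1-\eta)(2-8\eta)u_t\ge\rho_t^2$.

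Thus (9) holds at $t=T$. By (E1), every particle other than $\ell_T$ satisfies
$$(r^i_T)^2\ge(1-\eta)(1-8\eta)u_T\ge u_T/6.$$
By (7) and (8), $\underline r_T\ge\beta_1^{T/4}\underline r_0$.

### Case (B)

Take $\zeta=1/4$ and $T=\lceil10\log N\rceil$. Fix $A=A(\tau)>16$ so large that
$$A/(A/4-4)^2\le1/4\quad\text{and}\quad 8/\sqrt{\tau A}\le1/4.$$
Suppose that at time $k<T$ at least $N/2$ particles have $r^i_k\ge\rho:=4^k\underline r_0$. This holds at $k=0$.

*The consensus point jumps far.* Consider the event that $s\langle\mathbf e,\xi^i_k\rangle\ge A+1$ and the component of $s\xi^i_k$ orthogonal to $\mathbf e$ has norm at most $2$. Its probability is at least $e^{-C(\tau)d}$, which exceeds $N^{-1/2}$ for large $K$. So, except with probability $e^{-\sqrt N/2}$, it occurs for some $i$ with $r^i_k\ge\rho$.

For this $i$, the vector $y=X^i_{k+1}-m_k$ satisfies $\langle\mathbf e,y\rangle\ge Ar^i_k$ and $|y|\le2\langle\mathbf e,y\rangle$. Under (6),
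$$\tfrac54gJ_k\ge f(m_k)-f(m_{k+1})\ge f(m_k)-f(X^i_{k+1})\ge\tfrac12gA\rho.$$
Hence $J_k\ge A\rho/4$.

*Most particles are left behind.* For any point $z$ with $|z-m_k|\ge A\rho/4$ and any $j$,
$$\mathbb P_k(|X^j_{k+1}-z|<4\rho)\le1/4.$$
If $r^j_k\le\sqrt A\rho$, this follows from (5) and Chebyshev's inequality. Otherwise it follows from Lemma 5(1).

Condition on $z=X^l_{k+1}$, apply Hoeffding's inequality to the other particles, and sum over $l$. For large $N$, except with probability $Ne^{-N/10}$, each new position at distance at least $A\rho/4$ from $m_k$ has at least $N/2$ particles at distance at least $4\rho$ from it. This applies to $m_{k+1}$, so the induction continues.

Under (6), we conclude that $J_{T-1}\ge4^{T-1}\underline r_0$, outside an event of probability $T(e^{-\sqrt N/2}+Ne^{-N/10})$. Lemma 5(4) with $u=2^{T-2}$ then gives $\underline r_T\ge2^T\underline r_0$, outside a further event of probability at most $2C_0/N$.

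Take $\beta=\min(2,\beta_1^{1/4})$ if $a^2+2\tau>1$, and $\beta=2$ otherwise. ∎

## 4. Proof of Theorem 1

Let $\mathbf e_k=-\nabla f(m_k)/|\nabla f(m_k)|$, with $\mathbf e_k=0$ at a critical point. For $g>0$, put $b=g/(L\sqrt d)$ and
$$
W_k=\frac{\kappa_k(\mathbf e_k)}H+\frac{R_k}{\chi b},\qquad V_k=V_k[g]=(\Lambda+W_k)^{1/2}\Big(\frac b{\underline r_k}\Big)^{\theta/2}.
$$
The constants $\Lambda\ge1$ and $\chi,\theta\in(0,1]$ are chosen below. The potential $V_k$ is large if the swarm is too large, too stretched, or too small. Since $\underline r_k/b\le W_k$,
$$1\le V_k\le C\,(d+R_k/b+b/\underline r_k). \tag{12}$$

For $\nu\in(0,1]$, put $\omega=\nu g^2/(Ld)$. We say that the block $[0,T]$ *stalls* on the event
$$\Sigma=\{f(m_T)>f(m_0)-\omega\ \text{ and }\ |\nabla f(m_k)|\ge g\text{ for all }k\le T\}.$$

**Proposition 8.** *One can choose $K=K(a,\tau)$ so that, for admissible $(N,d)$ and suitable $\Lambda,T,\chi,\theta,\nu$, the condition $|\nabla f(m_0)|\ge g$ implies*
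$$\mathbb EV_T\le CV_0\quad\text{and}\quad\mathbb E[V_T;\Sigma]\le(1-c)V_0 .$$
*In each of the cases (A) and (B), all these constants depend only on $(a,\tau,N)$.*

*Proof.* **Choice of constants.** Choose $\theta_0\in(0,1/2]$ with $(e^4C_0)^{\theta_0}\le1.1$. Put
$$c_1=\tfrac12(1-\beta^{-\theta_0}),\qquad p=(c_1/1.1)^2,\qquad\Lambda=(C_0+1)/c_1.$$
Choose $T_0\ge2$ with $q^{T_0}\le1/8$. These numbers depend only on $(a,\tau)$. Take $K,T,\chi$ from Proposition 7 and set $\theta=\theta_0/T$. We choose $\nu$ last. Until then, $C$ does not depend on $\nu$.

**The smallest radius.** Let $U=(\underline r_0/\underline r_T)^{1/T}$. We have $1/T\le d/2$ and $Td\ge\log N$. So Lemma 5(3) and Jensen's inequality give
$$\mathbb EU\le C_0N^{4/(Td)}\le e^4C_0.$$
Hence $\mathbb EU^{\theta_0}\le1.1$ and $\mathbb EU^{2\theta_0}\le1.1^2$. If $W_0\le\Lambda$, Proposition 7 applies, and Cauchy–Schwarz gives
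$$\mathbb EU^{\theta_0}\le\beta^{-\theta_0}+1.1\sqrt p=1-c_1. \tag{13}$$

**A stalled consensus point barely moves.** Let
$$\Sigma_k=\{f(m_{k+1})>f(m_k)-\omega,\ |\nabla f(m_{k+1})|\ge g\}.$$
Then $\Sigma\subset\bigcap_{k<T}\Sigma_k$. For $i\ne\ell_k$, Lemma 6 with $t=sr^i_k$ gives
$$\mathbb P_k(\Sigma_k,\ \ell_{k+1}=i)\le\nu\Big(\frac b{\sqrt\tau\,r^i_k}+4\Big).$$
Apply Cauchy–Schwarz with (5) and sum over $i$. This gives $\mathbb E_k[J_k;\Sigma_k]\le C\sqrt\nu\,(R_k+b)$. By Lemma 5(6), for $k<T$,
$$\mathbb E[J_k;\Sigma_k]\le C\sqrt\nu\,(R_0+b). \tag{14}$$
The same lemma gives
$$\mathbb E[R_{k+1};\Sigma_0\cap\dots\cap\Sigma_k]\le q\,\mathbb E[R_k;\Sigma_0\cap\dots\cap\Sigma_{k-1}]+\sqrt N\,\mathbb E[J_k;\Sigma_k].$$
Therefore
$$\mathbb E[R_T;\Sigma]\le q^TR_0+C\sqrt\nu\,(R_0+b). \tag{15}$$

**The quantity $W$.** We have $|\mathbf e_T-\mathbf e_0|\le2L|m_T-m_0|/g$, and $\kappa_T$ is $\sqrt d$-Lipschitz. Thus
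$$W_T\le\frac{\kappa_T(\mathbf e_0)}H+\frac2b\sum_{k<T}J_k+\frac{R_T}{\chi b}.$$
Parts 5 and 6 of Lemma 5 give $\mathbb EW_T\le C(1+W_0)$. On $\Sigma$, Lemma 5(5), (14) and (15) give
$$\mathbb E[W_T;\Sigma]\le q^TW_0+C_0+C\sqrt\nu\,(1+W_0).$$
Fix $\nu$ with $C\sqrt\nu\le1/8$. Then $\mathbb E[W_T;\Sigma]\le W_0/4+c_1\Lambda$.

**Conclusion.** Cauchy–Schwarz gives $\mathbb EV_T\le CV_0$, and also
$$
\Big(\frac{\mathbb E[V_T;\Sigma]}{V_0}\Big)^2\le\frac{(1+c_1)\Lambda+W_0/4}{\Lambda+W_0}\;\mathbb EU^{\theta_0}.
$$
If $W_0\le\Lambda$, the right side is at most $(1+c_1)(1-c_1)$ by (13). If $W_0>\Lambda$, it is at most $\frac78\cdot1.1<1$, because $c_1\le1/2$. ∎

*Proof of Theorem 1.* Put $g_k=\gamma(\Delta_k)/2$. For a constant $A$ to be chosen, define
$$
Z_k=\mathbf 1_{\{S>k\}}\;g_k^{1/2}\,V_k[g_k]\,\exp\Big(ALd\int_\varepsilon^{\Delta_k}\gamma(t)^{-2}dt\Big).
$$
Suppose $S>0$, and apply Proposition 8 with $g=g_0$. The function $g\mapsto g^{1/2}V_T[g]$ is nondecreasing and $g_T\le g_0$. So in bounding $Z_T$ we may replace $g_T$ by $g_0$.

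Every $L$-smooth function satisfies $|\nabla f|^2\le2L(f-f_*)$. Hence $\gamma(\Delta_0)^2\le2L\Delta_0$, and so $\omega\le\Delta_0/2$. On $\{S>T\}$ there are two possibilities.

- If $\Delta_T>\Delta_0-\omega$, then $|\nabla f(m_k)|\ge\gamma(\Delta_0/2)\ge g_0$ for all $k\le T$. So the block stalls.
- Otherwise, $Ld\int_{\Delta_T}^{\Delta_0}\gamma^{-2}\ge Ld\,\omega/\gamma(\Delta_0)^2=\nu/4$.

For large $A$ it follows that
$$\mathbb EZ_T\le\big(1-c+Ce^{-A\nu/4}\big)Z_0\le(1-c/2)Z_0 .$$
By the Markov property, $\mathbb EZ_{jT}\le(1-c/2)^jZ_0$. By (12), $Z_{jT}\ge(\gamma(\varepsilon)/2)^{1/2}$ on $\{S>jT\}$, and $V_0[g_0]\le CB$. Taking $j=\lfloor k/T\rfloor$ proves (3). ∎

## 5. Proof of Theorem 2

Condition on distinct initial points with $f(m_0)<F$. Since $f(m_k)$ is nonincreasing, the runs on $f$ and $\tilde f$ coincide. By (H), $S$ is the first time that $\Delta_k\le\varepsilon$. Part 1 follows from Theorem 1 and compactness.

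Now let $\gamma(t)=\sqrt{2\mu t}$. In this section $C',c'$ may depend on $f$ and $d$, but not on the initial points. If $\Delta_0=0$, the leader never changes and part 2 follows from (5). So assume $\Delta_0>0$.

With $M=2+CLd/\mu$, (3) gives $\mathbb P(\Delta_k>\varepsilon)\le CB(\Delta_0/\varepsilon)^Me^{-ck}$. Integrating in $\varepsilon$ yields
$$\mathbb E\Delta_k\le2\Delta_0(CBe^{-ck})^{1/M}\le C\Delta_0B^{1/2}e^{-c'k}. \tag{16}$$

**Volume of the improving set.** Let $\varphi=\tilde f-f_*$ and $v(t)=\operatorname{vol}\{0<\varphi\le t\}$. We claim that for some $\vartheta\in(0,1]$,
$$v(t)^{1/d}\le C't^{\vartheta}\qquad(0<t<F-f_*). \tag{17}$$
Let $4t<F-f_*$. Take a maximal disjoint family of balls of radius $\rho=\frac12\sqrt{t/L}$ centered on $\{\varphi=2t\}$. Since $\sqrt\varphi$ is $\sqrt{L/2}$-Lipschitz, these balls lie in $\{t<\varphi\le4t\}$.

From any point of $\{0<\varphi\le t\}$, the gradient ascent curve reaches level $2t$ within length $2\sqrt{t/\mu}$. So the concentric balls of radius $(2+4\sqrt{L/\mu})\rho$ cover $\{0<\varphi\le t\}$. Comparing volumes gives $v(t)\le C'(v(4t)-v(t))$. Thus $v(t)\le\frac{C'}{1+C'}v(4t)$, and iteration proves (17).

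**Convergence of the consensus point.** For $i\ne\ell_k$, the conditional density of $X^i_{k+1}-m_k$ at $z$ is at most $C'|z|^{-d}$. By scaling, this bound is uniform in $r^i_k$. Also $\int_E|z|^{1-d}dz\le C'\operatorname{vol}(E)^{1/d}$ for every measurable $E$, since a centered ball is extremal. Therefore
$$\mathbb E_k[J_k;\Delta_{k+1}>0]\le C'v(\Delta_k)^{1/d}.$$
By (16), (17) and Jensen's inequality,
$$\mathbb E[J_k;\Delta_{k+1}>0]\le C'(\Delta_0B^{1/2})^\vartheta e^{-c'k}. \tag{18}$$
At most one step has $J_k>0$ and $\Delta_{k+1}=0$. By Borel–Cantelli, $J_k$ decays exponentially almost surely. So $m_k$ converges exponentially fast to some $X_\infty\in\mathcal M$.

**Convergence of the particles.** Fix $i$. By rotation invariance, $r^i_{k+1}\le Q_kr^i_k+J_k$, where the $Q_k$ are i.i.d. copies of $|a\mathbf e+s\xi|$ for a unit vector $\mathbf e$. Their logarithms are integrable, with mean $-\lambda_0\le\frac12\log(a^2+\tau)<0$.

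By the strong law, for each $\eta>0$ there is an almost surely finite $Y$ such that
$$\prod_{j\le l<k}Q_l\le Ye^{\eta k-\lambda_0(k-j)}\quad\text{for all }j\le k.$$
Unroll the recursion and take $\eta$ small. Since $J_k$ decays exponentially, so does $r^i_k$. This proves part 2.

**Every minimizer is reachable.** Let $\mathcal M$ be null and $x\in\mathcal M\cap\operatorname{supp}\pi$. Fix distinct points $X^2_0,\dots,X^N_0$ outside $\mathcal M$, and let $X^1_0\notin\mathcal M$ tend to $x$. Eventually $m_0=X_0^1$, while $\Delta_0\to0$ and $B=O(\Delta_0^{-1/2})$.

Almost surely no particle lands in $\mathcal M$, so (18) gives $\mathbb E\sum_kJ_k\to0$. Thus, for any neighborhood of $x$, the limit $X_\infty$ lies in it with conditional probability at least $1/2$ once $X_0^1$ is close enough to $x$. Such values of $X_0^1$ have positive $\pi$-measure. Fubini's theorem gives part 3. ∎

## 6. Proof of Theorem 3

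Let $X$ be the run with $\alpha=\infty$. Let $\hat X$ be the run with finite $\alpha$ and the same initial points and noise. As in Section 5, $S$ is the first time that $\Delta_k\le\varepsilon$, and $\mathbb P(S>n)\le\delta$. The function $\min(f,F)$ is Lipschitz with constant $G=\sqrt{2L(F-f_*)}\le2P$.

We show that the leader of $X$ always wins by a polynomial margin. Below we discard fewer than ten events. Each has probability at most $\delta/10$ once the exponents $C$ are chosen, in order, large enough.

**Step 1: crude bounds.** By (5), $\mathbb Er^i_{k+1}\le q\,\mathbb Er^i_k+P$. Use Markov's inequality, parts 3 and 4 of Lemma 5, and union bounds. We may then assume that for all $i$ and all $j\le k\le n$,
$$
R_k\le P^C,\qquad|\xi^i_k|\le P^C,\qquad\underline r_k\ge P^{-C}C_0^{-(k-j)}\underline r_j,\qquad\underline r_{k+1}\ge P^{-C}J_k. \tag{19}
$$

**Step 2: the swarm is never too small.** Apply Proposition 8 with the fixed value $g=\gamma(\varepsilon)$. Note that $P^{-1}\le g\le2P$. Call a multiple $t$ of $T$ *fresh* if $t=0$ or the block $[t-T,t]$ does not stall.

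Let $t\le n$ be fresh with $t<S$. If $t=0$, then $\underline r_0\ge\Gamma_0/G$. Otherwise $f(m_k)$ fell by at least $\omega$ during the preceding block, so some jump in that block is at least $\omega/(TG)$. In both cases (19) gives $\underline r_t\ge P^{-C}$. By (12), $V_t\le P^C$.

By Proposition 8 and $V\ge1$, the conditional probability that the next $j$ blocks all stall is at most $V_t(1-c)^j$. So we may assume that no such fresh time is followed by more than $C\log P$ consecutive stalled blocks. Apply (19) from the last fresh time at or before $k$. This gives
$$\underline r_k\ge P^{-C}\qquad(k\le n,\ k<S). \tag{20}$$

**Step 3: no near-ties.** We claim that for a suitable $\Gamma=P^{-C}\le\Gamma_0$ we may assume
$$\min(f(X^j_k),F)\ge f(m_k)+\Gamma\qquad(j\ne\ell_k,\ k\le n,\ k<S). \tag{21}$$
This holds at $k=0$, and $f(m_k)+\Gamma\le F$ at all times. A failure at a time $k\ge1$ therefore produces two particles whose values lie in $(f_*+\varepsilon,F)$ and differ by less than $\Gamma$. Both have gradient norm at least $g$. One of them, say $i$, is not $\ell_{k-1}$.

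For each ordered pair of particles, condition on the past up to time $k-1$ and on the other particle's new position. Apply Lemma 6 to $\tilde f(X^i_k)$, using (20) at time $k-1$. The total failure probability is at most $nN^2\Gamma P^C$, with $C$ independent of $\Gamma$. This proves the claim.

**Step 4: coupling.** Put $E_k=\max_i|\hat X^i_k-X^i_k|$. Suppose that $k<\min(S,n)$, that $GE_k\le\Gamma/8$, and that the evaluation errors are at most $\Gamma/8$. By (21), the value used for $\hat X^{\ell_k}_k$ is smaller than every other value by at least $\Gamma/2$. Hence
$$|\hat m_k-m_k|\le E_k+NR_ke^{-\alpha\Gamma/2}.$$
By (1) and (19), $E_{k+1}\le P^C(E_k+e^{-\alpha\Gamma/2})$.

We have $E_0=0$ and $n\le P$. So if $\alpha$ exceeds a sufficiently large power of $P$, induction gives
$$E_k\le P^{Ck}e^{-\alpha\Gamma/2}\le\frac{\min(\Gamma,\varepsilon)}{8G}\qquad(k\le\min(S,n)).$$
On $\{S\le n\}$ it follows that
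$$\min(f(\hat X^{\ell_S}_S),F)\le f(m_S)+\min(\Gamma,\varepsilon)/8<F.$$
Therefore $f(\hat X_S^{\ell_S})\le f_*+2\varepsilon$. ∎

## 7. Proof of Theorem 4

**Part 1.** Take an admissible $N\le K^{K^2}$. Hypothesis (H) holds with $L=1$, $\gamma(t)=\sqrt{2t}$ and $F=\Delta_0+1$. We may assume $\Delta_0>\varepsilon$. Outside an event of probability $\delta/2$, the quantities $\Delta_0$, $R_0$, $\underline r_0^{-1}$ and $\Gamma_0^{-1}$ are at most $(d/\varepsilon\delta)^C$. This follows from Markov's inequality, Lemma 5(1) and Lemma 6. Now apply Theorem 3 with $\varepsilon/2$, $\delta/4$ and $n=\lceil Cd\log(d/\varepsilon\delta)\rceil$.

**Part 2.** We use only that $m_k$ is a convex combination of the particles, so the argument applies to every objective. We may assume $\log N\le cd$ for a small $c=c(a,\tau)$, since otherwise the bound is trivial.

Let $D_k$ be the diameter of the swarm, so that $r^i_k\le D_k$. The identity in (4) still holds. It shows that $D^{ij}_{k+1}$ is a $\sqrt2sD_k$-Lipschitz function of a Gaussian vector, with conditional mean at most $\sqrt{a^2+2\tau}\,D_k$. Gaussian concentration gives
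$$
\mathbb E_kD_{k+1}\le\Big(\sqrt{a^2+2\tau}+\sqrt{8\tau(\log N)/d}\Big)D_k .
$$
For small $c$ the factor is bounded away from $1$. Similarly $\mathbb ED_0\le C\sqrt d$. Hence $\sum_k\mathbb ED_k\le C\sqrt d$.

Let $\mathbf e=x_*/\sqrt d$ and $M_k=\max_i|\langle\mathbf e,X^i_k\rangle|$. The drift in (1) keeps particles in their convex hull, so
$$M_{k+1}\le M_k+sD_k\max_i|\langle\mathbf e,\xi^i_k\rangle|.$$
Therefore
$$\mathbb E\sup_kM_k\le2\sqrt{\log N}\Big(1+s\sum_k\mathbb ED_k\Big)\le C\sqrt{\log N}.$$
Coming within $\sqrt d/2$ of $x_*$ requires $M_k\ge\sqrt d/2$. Markov's inequality completes the proof. ∎

**Remark (optimality of the rate).** For $\alpha=\infty$ and bounded $N$, the order $d\log(1/\varepsilon)$ cannot be improved. Given the noise and the initial points, $m_k$ is determined by $(\ell_0,\dots,\ell_k)$. It therefore takes at most $N^{k+1}$ values as $f$ varies. If $f=|x-x_*|^2/2$ with $x_*$ uniform in the unit ball, then $\mathbb P(f(m_k)\le\varepsilon)\le N^{k+1}(2\varepsilon)^{d/2}$.
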